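\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=2.5cm]{geometry}

\def\C{\mathbb{C}}
\def\gc{\mathfrak{gc}}
\def\End{\operatorname{End}}
\def\ad{\operatorname{ad}}
\def\Proof{\noindent{\it Proof.}\ \ }
\def\QED{\hfill$\Box$\par\medskip}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exam}{Example}

\begin{document}
\begin{center}
{\bf\Large Virasoro elements and semisimple $\gc_N$-modules:\\[4pt] a short proof}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{10pt}

\footnotesize
\noindent{\bf Abstract.}
Su and Xia showed that the semisimplicity of a finite conformal module over the general conformal algebra $\gc_N$ is detected by the regular actions of two canonical Virasoro elements. We give a short proof of their theorem, which is the same for all $N\ge1$. The actions of all generators are collected in an exponential generating series, and the commutator of this series with the identity matrix is a first-order differential equation that can be solved at once. In a supplement, we show that one canonical Virasoro element already suffices.
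\vspace{5pt}

\noindent{\bf Key words:} general conformal algebra; Virasoro element; regular action; semisimplicity; generating series

\noindent{\it Mathematics Subject Classification (2020):} 17B10; 17B65; 17B68; 17B69.

\small
\tableofcontents

\section{Introduction}

Lie conformal algebras were introduced by Kac \cite{K1} as an algebraic model for the singular part of the operator product expansion. The general conformal algebra $\gc_N$ underlies their representation theory, since a module structure on $\C[\partial]^N$ amounts to a homomorphism into $\gc_N$.

The simple finite modules over $\gc_N$ itself were determined by Kac, Radul and Wakimoto (see \cite{K2,BKL2}). A finite module need not be semisimple, and Su and Xia \cite{SX} characterized the semisimple ones by means of {\it regular actions} of Virasoro elements (Definition~\ref{def-ra}). Our purpose is to give a simpler proof of their result. As in \cite{SX}, modules are assumed to have no $\C[\partial]$-torsion.

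\vspace{6pt}
\noindent{\bf Main Theorem} (Su--Xia){\bf.}
{\it Let $V$ be a finite conformal $\gc_N$-module.
\begin{itemize}\parskip-3pt
\item[\rm(1)] For $N=1$, the module $V$ is semisimple if and only if it has a $\C[\partial]$-basis on which two different Virasoro elements act regularly.
\item[\rm(2)] For $N\ge2$, the module $V$ is semisimple if and only if it has a $\C[\partial]$-basis on which two different canonical Virasoro elements act regularly.
\end{itemize}}

The necessity is read off from the list of simple modules, here as in \cite{SX}. The substance is the sufficiency, which Su and Xia prove in two stages. For $N=1$, they restrict to a Heisenberg--Virasoro subalgebra, analyze the actions of the generators $J^2$ and $J^3$, and determine those of all $J^n$ by two inductions. For $N\ge2$, they combine the case $N=1$ with a third induction, binomial identities and the Skolem--Noether theorem.

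The key step in our proof is to replace the generators $J^n_A=x^nA$ by the series $e^{sx}A$. The hypothesis reduces us to the case where the identity matrix $J^0$ acts on a basis by a constant $\beta$. The commutator of $J^0$ with $e^{sx}A$ then says that the matrix $F$ of $e^{sx}A$ satisfies $\beta\,dF/d\partial=sF$. The same commutator forces $\beta=\pm1$ and fixes the dependence of $F$ on $\lambda$, and what remains is a module over a matrix algebra (Proposition~\ref{key}). No induction on $n$, no separate treatment of $N=1$ and no classification theorem for conformal modules enters the sufficiency.

We owe several ideas to earlier work. Subtracting the two Virasoro elements, and ending with an (anti-)homomorphism of matrix algebras, come from \cite{SX}. Exponential generating series of differential operators are used by Kac and Radul \cite{KR}. Su \cite{S} showed that non-trivial indecomposable uniformly bounded modules over matrix differential operators on the circle are associative modules or their twists, according as the identity acts by $1$ or $-1$. The closest result is a list of all finite indecomposable $\gc_N$-modules, due to Bakalov, Kac, Radul and Wakimoto, from which the Main Theorem can also be deduced. It is stated without proof in \cite[Theorem~6.1]{K2}, where it is said to rest on the methods of \cite{KR,CKW}; its associative analogue is proved in \cite{BKL1}. We do not use that list.

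The paper is arranged as follows. Section~2 fixes the notation, Section~3 contains two elementary lemmas on Virasoro elements, and Section~4 completes the proof of the Main Theorem. Section~5 is a supplement. It shows that one canonical Virasoro element suffices, and it reproves the classification of simple modules, the only result we quote. Section~6 records an open problem.

\section{Preliminaries}

The ground field is $\C$. We write $M_N$ for the algebra of $N\times N$ matrices, $I$ for its identity and $A^T$ for the transpose of $A$.

\subsection{Basic definitions}

We refer to \cite{K1} for Lie conformal algebras.

\begin{defi}\rm
A {\it conformal module} over a Lie conformal algebra $R$ is a $\C[\partial]$-module $V$ with linear maps $a_\lambda:V\to V[\lambda]$, depending linearly on $a\in R$, such that
$$
(\partial a)_\lambda=-\lambda a_\lambda,\qquad a_\lambda\partial=(\partial+\lambda)a_\lambda,\qquad [a_\lambda,b_\mu]=[a\,{}_\lambda\,b]_{\lambda+\mu}.
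$$
It is {\it finite} if it is finitely generated over $\C[\partial]$, and {\it semisimple} if it is a direct sum of simple submodules.
\end{defi}

By our convention on torsion, finite modules are free. A simple one has non-trivial action, since otherwise $\partial V$ would be a proper non-zero submodule. We write $a_{(0)}$ for $a_\lambda|_{\lambda=0}$.

\begin{exam}\rm
The general conformal algebra $\gc_N=M_N[\partial,x]$ is spanned over $\C[\partial]$ by the elements $J^n_A=x^nA$, where $n\ge0$ and $A\in M_N$. Its $\lambda$-bracket is
\begin{equation}\label{bracket}
[J^m_A\,{}_\lambda\,J^n_B]=(x+\partial+\lambda)^mx^nAB-x^m(x-\lambda)^nBA.
\end{equation}
For every $N$ we put $J^n=J^n_I$. In particular,
\begin{equation}\label{low}
[J^0\,{}_\lambda\,J^0]=0,\qquad [J^0\,{}_\lambda\,J^1]=\lambda J^0,\qquad [J^1\,{}_\lambda\,J^0]=(\partial+\lambda)J^0.
\end{equation}
\end{exam}

\begin{exam}\label{ex-mod}\rm
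Let $U$ be a finite-dimensional unital $M_N$-module and $X\in\End_{M_N}U$. Denote by $M^+(U,X)$ (resp., $M^-(U,X)$) the $\gc_N$-module $\C[\partial]\otimes U$ given by (cf.~\cite{K2})
\begin{equation}\label{modules}
J^n_A\,{}_\lambda\,u=(\partial+\lambda+X)^nAu\qquad\big(\mbox{resp., } -(-\partial+X)^nA^Tu\big),\qquad u\in U.
\end{equation}
For $\alpha\in\C$, the modules $M^\pm_\alpha=M^\pm(\C^N,\alpha)$ are simple. Indeed, if $v\ne0$ has leading term $\partial^ku$, then the coefficient of $\lambda^k$ in $J^0_A\,{}_\lambda\,v$ is $Au$ (resp., $-A^Tu$), and these vectors fill $\C^N$. Every eigenspace of $X$ is an $M_N$-module, hence a direct sum of copies of $\C^N$. Therefore {\it $M^\pm(U,X)$ is semisimple whenever $X$ is diagonalizable.}
\end{exam}

The next result (see \cite{K2} and \cite[Section~3]{BKL2}) is used only for the necessity. An independent proof is given in Remark~\ref{rem-krw}.

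\begin{theo}[Kac--Radul--Wakimoto]\label{krw}
Every simple finite conformal $\gc_N$-module with non-trivial action is isomorphic to $M^+_\alpha$ or $M^-_\alpha$ for some $\alpha\in\C$.
\end{theo}

\subsection{Regular actions}

A {\it Virasoro element} is an element $L\ne0$ with $[L\,{}_\lambda\,L]=(\partial+2\lambda)L$. The {\it canonical} Virasoro elements of $\gc_N$ are
$$
L_{a,b}=J^1+(a\partial+b)J^0,\qquad a,b\in\C.
$$

\begin{defi}[\cite{SX}]\label{def-ra}\rm
A Virasoro element $L$ acts {\it regularly} on a $\C[\partial]$-basis $Y$ of a module if for each $y\in Y$ there are $\Delta_y,\alpha_y\in\C$ with $L_\lambda y=(\partial+\Delta_y\lambda+\alpha_y)y$.
\end{defi}

In $M^+(U,X)$ (resp., $M^-(U,X)$), formula \eqref{modules} gives
\begin{equation}\label{L-action}
L_{a,b}\,{}_\lambda\,u=\big(\partial+(1-a)\lambda+X+b\big)u\qquad\big(\mbox{resp., }(\partial+a\lambda-X-b)u\big),\qquad u\in U.
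\end{equation}

\section{Virasoro elements}

\subsection{Virasoro elements of $\gc_1$}

The following known fact (see \cite[Theorem~3.1]{SX}) lets us treat the two parts of the Main Theorem together.

\begin{lemm}\label{vir1}
Every Virasoro element of $\gc_1$ is canonical.
\end{lemm}

\Proof
Let $f(\partial)x^n$ be the leading term in $x$ of a Virasoro element $L$. Then $n\ge1$ by \eqref{low}. By \eqref{bracket}, the leading term of $[L\,{}_\lambda\,L]$ is $n(\partial+2\lambda)f(-\lambda)f(\partial+\lambda)x^{2n-1}$. Hence $n=1$ and $f(-\lambda)f(\partial+\lambda)=f(\partial)$, so $f=1$. For $L=J^1+g(\partial)J^0$, the Virasoro condition reads
$$
\lambda g(-\lambda)+(\partial+\lambda)g(\partial+\lambda)=(\partial+2\lambda)g(\partial).
$$
If $g$ had degree $k\ge2$, the monomial $\partial\lambda^k$ would occur on the left side only.
\QED

\subsection{Pairs of canonical Virasoro elements of $\gc_N$}

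\begin{lemm}\label{pair}
If two different canonical Virasoro elements act regularly on a $\C[\partial]$-basis $Y$ of a $\gc_N$-module, then
\begin{equation}\label{const}
J^0_\lambda\,y=\beta_y\,y\quad\mbox{with }\beta_y\in\C,\qquad\mbox{for all }y\in Y.
\end{equation}
\end{lemm}

\Proof
Call the two elements $L$ and $L'$. We have $L_\lambda-L'_\lambda=p(\lambda)J^0_\lambda$ with $0\ne p\in\C[\lambda]$, and $(L_\lambda-L'_\lambda)y\in\C[\lambda]y$. Hence $J^0_\lambda y=\beta_y(\lambda)y$ for a polynomial $\beta_y$. By \eqref{low}, $[L_\lambda,J^0_\mu]=-\mu J^0_{\lambda+\mu}$. Applied to $y$, this reads $-\mu\beta_y(\mu)=-\mu\beta_y(\lambda+\mu)$, so $\beta_y$ is constant.
\QED

\section{Semisimplicity criteria for conformal modules over $\gc_N$}

\subsection{Generating series}

Given a conformal $\gc_N$-module, introduce the formal power series in $s$
$$
E_A(s,\lambda)=(e^{sx}A)_\lambda=\sum_{n\ge0}\frac{s^n}{n!}\,(J^n_A)_\lambda .
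$$
When \eqref{bracket} acts with parameter $\lambda+\mu$, the expression $\partial+\lambda$ becomes $-\mu$. Hence
\begin{equation}\label{comm}
[E_A(s,\lambda),E_B(t,\mu)]=e^{-s\mu}E_{AB}(s+t,\lambda+\mu)-e^{-t\lambda}E_{BA}(s+t,\lambda+\mu).
\end{equation}
Since $J^0_\lambda=E_I(0,\lambda)$, a special case is
\begin{equation}\label{comm0}
[J^0_\lambda,E_A(s,\mu)]=(1-e^{-s\lambda})E_A(s,\lambda+\mu).
\end{equation}

\begin{prop}\label{key}
Let $V=\C[\partial]\otimes U$ be a finite conformal $\gc_N$-module with non-trivial action. Suppose that $J^0_\lambda u=\beta u$ for all $u\in U$, where $\beta\in\C$. Then $\beta=\pm1$, and $V=M^\pm(U,X)$ for some unital $M_N$-module structure on $U$ and some $X\in\End_{M_N}U$.
\end{prop}

\Proof
Write $E_A(s,\lambda)u=F_A(s,\partial,\lambda)u$ for $u\in U$, where $F_A\in(\End U)[\partial,\lambda][[s]]$. Not all $F_A$ vanish. Applying \eqref{comm0} to $U$, we get
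\begin{equation}\label{F}
\beta\big(F_A(s,\partial+\lambda,\mu)-F_A(s,\partial,\mu)\big)=(1-e^{-s\lambda})F_A(s,\partial,\lambda+\mu).
\end{equation}
The coefficient of $\lambda$ gives $\beta\,dF_A/d\partial=sF_A$. Thus $\beta\ne0$ and $F_A(s,\partial,\mu)=e^{s\partial/\beta}G_A(s,\mu)$ with $G_A$ independent of $\partial$. With $z=s\lambda$, equation \eqref{F} becomes
\begin{equation}\label{G}
\beta(e^{z/\beta}-1)\,G_A(s,\mu)=(1-e^{-z})\,G_A(s,\lambda+\mu).
\end{equation}
Replacing $(\lambda,\mu)$ by $(-\lambda,\lambda+\mu)$ gives $\beta(e^{-z/\beta}-1)G_A(s,\lambda+\mu)=(1-e^{z})G_A(s,\mu)$. As some $G_A$ is non-zero, the two equations imply
$$
\beta^2\big(\cosh(z/\beta)-1\big)=\cosh z-1 .
$$
Comparing the coefficients of $z^4$, we find $\beta=\pm1$.

Put $\Phi_A(s)=\beta G_A(s,0)$. It is linear in $A$, and $\Phi_I(0)=\beta^2=1$. For $\beta=1$ (resp., $\beta=-1$), setting $\mu=0$ in \eqref{G} yields
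\begin{equation}\label{Fsol}
F_A(s,\partial,\lambda)=e^{s(\partial+\lambda)}\Phi_A(s)\qquad\big(\mbox{resp., }-e^{-s\partial}\Phi_A(s)\big).
\end{equation}
Substitute this in \eqref{comm}, using $E_A(s,\lambda)E_B(t,\mu)u=F_A(s,\partial,\lambda)F_B(t,\partial+\lambda,\mu)u$. After cancelling $e^{(s+t)(\partial+\lambda+\mu)}$ (resp., $e^{-(s+t)\partial}$), we obtain
\begin{align*}
e^{-s\mu}\big(\Phi_A(s)\Phi_B(t)-\Phi_{AB}(s+t)\big)&=e^{-t\lambda}\big(\Phi_B(t)\Phi_A(s)-\Phi_{BA}(s+t)\big)&&\mbox{if }\beta=1,\\
e^{-s\mu}\big(\Phi_B(t)\Phi_A(s)-\Phi_{AB}(s+t)\big)&=e^{-t\lambda}\big(\Phi_A(s)\Phi_B(t)-\Phi_{BA}(s+t)\big)&&\mbox{if }\beta=-1.
\end{align*}
The right sides do not involve $\mu$, so the left sides vanish:
$$
\Phi_{AB}(s+t)=\Phi_A(s)\Phi_B(t)\qquad\big(\mbox{resp., }\Phi_B(t)\Phi_A(s)\big).
$$
At $s=t=0$, this says that $Au:=\Phi_A(0)u$ (resp., $\Phi_{A^T}(0)u$) makes $U$ a unital $M_N$-module. For $A=B=I$, it gives $\Phi_I(s)=e^{sX}$ with $X=\Phi_I'(0)$. For $B=I$, it then gives $\Phi_A(s)=e^{sX}\Phi_A(0)=\Phi_A(0)e^{sX}$. So $X\in\End_{M_N}U$, and \eqref{Fsol} is the generating series of \eqref{modules}.
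\QED

\subsection{Proof of the Main Theorem}

By Lemma~\ref{vir1}, it is enough to prove the statement of part (2) for all $N\ge1$.

If $V$ is semisimple, then it is a direct sum of modules $M^\pm_\alpha$ by Theorem~\ref{krw}. By \eqref{L-action}, every $L_{a,b}$ acts regularly on the union of their standard bases. This proves the necessity. The sufficiency follows from Lemma~\ref{pair} and the next theorem.

\begin{theo}\label{suff}
Let $V$ be a finite conformal $\gc_N$-module with a $\C[\partial]$-basis $Y$ satisfying \eqref{const}. If some $L_{a,b}$ acts regularly on some $\C[\partial]$-basis of $V$, then $V$ is semisimple.
\end{theo}

\Proof
The operator $J^0_{(0)}$ commutes with $\partial$, and with the action by \eqref{comm0}. So its eigenspaces are submodules, and
\begin{equation}\label{decomp}
V=\bigoplus_\beta V_\beta,\qquad V_\beta=\C[\partial]\otimes U_\beta,\qquad U_\beta={\rm span}_\C\{y\in Y\mid\beta_y=\beta\}.
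\end{equation}
The operator $Z=(L_{a,b})_{(0)}-\partial$ commutes with $\partial$ and, by regularity, multiplies each vector of some $\C[\partial]$-basis by a complex number. Hence $Z$ is diagonalizable over $\C$, and so is its restriction to any invariant subspace.

The action on a non-zero $V_\beta$ is non-trivial, for otherwise $Z=-\partial$ would have no eigenvector in $V_\beta$. Thus $V_\beta=M^\pm(U_\beta,X)$ by Proposition~\ref{key}. By \eqref{L-action}, $Z$ acts on $U_\beta$ as $\pm(X+b)$. So $X$ is diagonalizable, and $V_\beta$ is semisimple by Example~\ref{ex-mod}.
\QED

The proof of the Main Theorem is complete.

\section{A semisimplicity criterion with one Virasoro element}

This section is not needed for the proof above. The second Virasoro element was used only to produce a basis satisfying \eqref{const}. We now show that such a basis always exists. Together with \eqref{decomp} and Proposition~\ref{key}, this also proves the torsion-free case of \cite[Theorem~6.1]{K2}.

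\begin{prop}\label{always}
Every finite conformal $\gc_N$-module $V$ has a $\C[\partial]$-basis satisfying \eqref{const}.
\end{prop}

\Proof
Write $J^0_\lambda=c+\lambda T+\lambda^2S+\cdots$, and let $H$ be the coefficient of $\lambda$ in $J^1_\lambda$. By the module axioms, \eqref{low} and \eqref{comm0}, the coefficients of $J^0_\lambda$ commute with each other, $c$ is a module endomorphism, and
$$
[T,\partial]=c,\qquad [T,E_A(s,\mu)]=sE_A(s,\mu),\qquad [H,J^0_\mu]=-\mu\frac{d}{d\mu}J^0_\mu,\qquad [H,T]=-T.
$$

{\bf Claim.} The operator $c$ is locally finite, and $T$ is locally nilpotent.

The subspaces $K_n=\{v\in V\mid\deg_\lambda J^0_\lambda v\le n\}$ exhaust $V$ and are stable under $c$, $T$ and $H$. In coordinates, $J^0_\lambda v=P(\partial,\lambda)v(\partial+\lambda)$ for a fixed polynomial matrix $P$, of total degree at most $d$, say. Let $v\in K_n$. In the variables $\partial$ and $w=\partial+\lambda$, this expression has degree at most $d$ in $\partial$ and at most $n$ in $w$, so its total degree is at most $n+d$. Hence $cK_n$ and $TK_n$ are finite-dimensional. The first is stable under $c$. The second is stable under $T$ and $H$, and $T$ is nilpotent on it because $[H,T]=-T$. The claim follows.

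Passing to a generalized eigenspace of $c$, we may assume that $c-\gamma$ is nilpotent for some $\gamma\in\C$.

{\bf Case 1.} Suppose $\gamma=0$. For $p\in\C[\partial]$ we have $T^kp(\partial)=\sum_i\binom ki c^ip^{(i)}(\partial)T^{k-i}$. Applying this to a basis of $V$ shows that $T^k=0$ for large $k$. Then $s^{2k}E_A=(\ad T)^{2k}E_A=0$. So the action is trivial, and any basis will do.

{\bf Case 2.} Suppose $\gamma\ne0$, and put $q=c^{-1}$ and $U=\operatorname{Ker}T$. We first apply the usual Stone--von Neumann argument. The operator $qT$ acts on $\C[\partial]U$ as $d/d\partial$, so the sum $\sum_i\partial^iU$ is direct. If $qTv\in\C[\partial]U$, then $v$ differs from an antiderivative of $qTv$ by an element of $U$. Since $qT$ is locally nilpotent, it follows that $V=\C[\partial]\otimes U$.

The coefficients of $J^0_\lambda$ preserve $U$, so $J^0_\lambda$ acts on $U$ by a polynomial $\beta(\lambda)=c+\lambda^2S+\cdots$ with coefficients in $\End U$ and no linear term. Define $F_I$ as in Proposition~\ref{key}; it commutes with $c$. In place of \eqref{F} we now have
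$$
\beta(\lambda)F_I(s,\partial+\lambda,\mu)-F_I(s,\partial,\mu)\beta(\lambda)=(1-e^{-s\lambda})F_I(s,\partial,\lambda+\mu).
$$
The coefficient of $\lambda$ gives $c\,dF_I/d\partial=sF_I$. So we can write $F_I(s,\partial,\mu)=e^{sq\partial+s(q+1)\mu/2}\,\Psi(\mu)$, where $\Psi\in(\End U)[\mu][[s]]$ and $\Psi(\mu)|_{s=0}=\beta(\mu)$. With $\zeta=s\lambda/2$, the equation becomes
\begin{equation}\label{Psi}
e^{q\zeta}\beta(\lambda)\Psi(\mu)-e^{-q\zeta}\Psi(\mu)\beta(\lambda)=(e^\zeta-e^{-\zeta})\Psi(\lambda+\mu).
\end{equation}
The coefficient of $\lambda^2$ gives $[S,\Psi]=s\,d\Psi/d\mu$. Let $w^kr(w)$, with $r(0)\ne0$, be the minimal polynomial of $\ad S$ on $\End U$. Then $r(s\frac d{d\mu})\,s^k\Psi^{(k)}=0$, and a look at the lowest power of $s$ shows that $\Psi^{(k)}=0$. Thus $\Psi$ is a polynomial in $\mu$ over $(\End U)[[s]]$.

Each of $e^{\pm q\zeta}$ is $e^{\pm\zeta/\gamma}$ times a polynomial in $\zeta$, and the exponentials $e^{\kappa\zeta}$, $\kappa\in\C$, are linearly independent over $\C[[s]][\lambda,\mu]$. Since $\Psi\ne0$, equation \eqref{Psi} forces $\gamma=\pm1$, and the coefficient of $e^{\gamma\zeta}$ gives
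$$
e^{(q-\gamma)\zeta}\beta(\lambda)\Psi(\mu)=\gamma\Psi(\lambda+\mu).
$$
At $s=0$ this reads $\beta(\lambda)\beta(\mu)=\gamma\beta(\lambda+\mu)$. The coefficient of $\mu$ gives $\beta'(\lambda)=0$. So $\beta(\lambda)=c$ and $c^2=\gamma c$, whence $\beta(\lambda)=\gamma$. Any basis of $U$ satisfies \eqref{const}.
\QED

Combining Proposition~\ref{always} with Theorem~\ref{suff} and the necessity in the Main Theorem, we obtain the following.

\begin{theo}
A finite conformal $\gc_N$-module is semisimple if and only if one canonical Virasoro element acts regularly on some $\C[\partial]$-basis.
\end{theo}

\begin{rema}\label{rem-krw}\rm
Theorem~\ref{krw} was not used in Propositions~\ref{key} and \ref{always}, and it follows from them. Indeed, they show, together with \eqref{decomp}, that a simple finite module has the form $M^\pm(U,X)$. An eigenspace of $X$ contains a copy of $\C^N$, which generates a submodule $M^\pm_\alpha$. By simplicity, this is the whole module.
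\end{rema}

\section{An open problem}

Su and Xia \cite{SX} ask for semisimplicity criteria over the infinite subalgebras of $\gc_N$ that contain a Virasoro element. Our argument depends on the element $J^0$, which does not belong to the subalgebras $\gc_{1,x}$, $\mathfrak{oc}_1$ and $\mathfrak{spc}_1$ studied in \cite{BKL2}. Is there a substitute for \eqref{comm0} in these cases?

\end{document}
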